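# A short proof of the $R$-matrix presentation of the Yangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex simple Lie algebra and $V$ any non-trivial finite-dimensional module over its Yangian $Y$. We give a short proof of the theorem of Drinfeld and Wendlandt that the RTT algebra of $V$ maps onto $Y$, with kernel generated by the coefficients of an explicit central matrix. We show directly that the RTT algebra is the tensor product of $Y$ with a polynomial algebra. The argument uses neither the Poincaré–Birkhoff–Witt theorem for $Y$ nor the current algebra $\mathfrak g[z]$.

## 1. The theorem

### The Yangian

Fix a non-degenerate invariant form on $\mathfrak g$ and an orthonormal basis $\{x_a\}$. Put $\Omega=\sum_a x_a\otimes x_a$. Let $2\kappa\neq0$ be the eigenvalue of $\sum_a x_a^2$ in the adjoint representation.

We use the following facts from [D, Theorems 2 and 3], in Drinfeld's conventions. A full construction of $\mathcal R(u)$ is given in [GTW].

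**(Y1)** The Yangian $Y$ is a Hopf algebra generated by elements $x$ and $J(x)$, linear in $x\in\mathfrak g$. Among its relations are $xy-yx=[x,y]$ and $[x,J(y)]=J([x,y])$. It has automorphisms $\tau_c$ with $\tau_c(x)=x$ and $\tau_c(J(x))=J(x)+cx$. Its antipode is given by $S(x)=-x$ and $S(J(x))=-J(x)+\frac\kappa2x$, so $S^2=\tau_{-\kappa}$.

**(Y2)** The universal $R$-matrix $\mathcal R(u)\in(Y\otimes Y)[[u^{-1}]]$ satisfies
$$\mathcal R_{12}(u-v)\mathcal R_{13}(u)\mathcal R_{23}(v)=\mathcal R_{23}(v)\mathcal R_{13}(u)\mathcal R_{12}(u-v),$$
$$(\mathrm{id}\otimes\Delta)\mathcal R(u)=\mathcal R_{12}(u)\mathcal R_{13}(u),\qquad(\mathrm{id}\otimes\tau_c)\mathcal R(u)=\mathcal R(u+c),$$
$$\mathcal R(u)=1+\Omega u^{-1}+\big(\Theta+\tfrac12\Omega^2\big)u^{-2}+O(u^{-3}),$$
where $\Theta=\sum_a\big(J(x_a)\otimes x_a-x_a\otimes J(x_a)\big)$.

### The RTT algebra

Let $\rho:Y\to\operatorname{End}V$ be a finite-dimensional representation with $\rho(\mathfrak g)\ne0$. It need not be irreducible or semisimple. Put
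$$E=\operatorname{End}_YV,\qquad R(u)=(\rho\otimes\rho)\mathcal R(-u),\qquad L(u)=(\rho\otimes\mathrm{id})\mathcal R(-u).$$

For an algebra $H$, we regard elements of $\operatorname{End}V\otimes H$ as matrices with entries in $H$, and apply linear maps on $H$ entrywise. Subscripts $1,2$ refer to the two factors of $(\operatorname{End}V)^{\otimes2}$. We write $M^{(r)}$ for the coefficient of $u^{-r}$ in a matrix series $M(u)$.

If $H$ is a bialgebra, call $M(u)$ *multiplicative* if $M^{(0)}=1$ and $\Delta M_{ij}(u)=\sum_kM_{ik}(u)\otimes M_{kj}(u)$. This forces $\varepsilon(M(u))=1$ and, in a Hopf algebra, $S(M(u))=M(u)^{-1}$.

The *extended Yangian* $X$ is generated by the entries of the coefficients of $T(u)=1+\sum_{r\ge1}T^{(r)}u^{-r}$, subject to the RTT relation
$$R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v).$$
Separating terms by total degree in $u,v$, this says that for every $n$
$$\sum_{k+p+q=n}\frac{R^{(k)}T_1^{(p)}T_2^{(q)}-T_2^{(q)}T_1^{(p)}R^{(k)}}{(u-v)^k\,u^p\,v^q}=0.\tag{1}$$
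Each of these is an identity of rational functions, so we may expand it in any region.

The algebra $X$ has a standard Hopf structure for which $T(u)$ is multiplicative. (Its existence also follows from §2, where it is not used.) Define
$$\mathcal Z(u)=S^2(T(u))\,T(u+\kappa)^{-1}.$$

Finally, let $\{e_j\}$ be a basis of the algebra $E$, and put
$$Z=\mathbb C\big[c_j^{(r)}:1\le j\le \dim E,\ r\ge1\big],\qquad C(u)=1+\sum_{j,r}e_j\otimes c_j^{(r)}u^{-r}.$$
Then $Z$ is the coordinate ring of the group $1+u^{-1}E[[u^{-1}]]$. It is a commutative Hopf algebra for which $C(u)$ is multiplicative.

**Theorem.**

**(a)** *The assignment $T(u)\mapsto C(u)L(u)$ defines an isomorphism of Hopf algebras $\Psi:X\to Z\otimes Y$.*

**(b)** *The assignment $T(u)\mapsto L(u)$ defines a surjection of Hopf algebras $\Phi:X\to Y$. The entries of the coefficients of $\mathcal Z(u)-1$ are central and generate $\ker\Phi$ as an ideal. Thus $X/(\mathcal Z(u)-1)\cong Y$.*

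**(c)** *We have $\mathcal Z(u)=1+\sum_j\sum_{r\ge2}e_j\otimes z_j^{(r)}u^{-r}$, where the $z_j^{(r)}$ are algebraically independent and generate the centre of $X$.*

**(d)** *If $V$ is irreducible, then $\mathcal Z(u)=z(u)\cdot1$ for a series $z(u)$ with $\Delta z(u)=z(u)\otimes z(u)$.*

### Previous work

Drinfeld stated without proof that, for irreducible $V$, the map $\Phi$ is onto and its kernel is generated by a grouplike central series [D, Theorem 6]. For the vector representations of the classical Lie algebras, see [MNO, AMR, GRW]. The centre for the seven-dimensional representation of $\mathfrak g_2$ is studied in [LPR] by the method of [AMR].

The general theorem is due to Wendlandt [W, Theorems 6.2, 7.3, 8.2 and Propositions 7.6, 7.9]. To my knowledge his is the only proof for arbitrary $\mathfrak g$ and $V$. It uses the filtration $\deg T^{(r)}=r-1$ and has four main parts:

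1. Matrix presentations of $\mathfrak g$, of $\mathfrak g[z]$, and of two central extensions of each are constructed (§4 there).
2. The RTT relation and $S^2(T(u))$ are computed beyond leading order, to check these presentations in the associated graded algebras (Propositions 5.4 and 5.6).
3. The isomorphism in (b) is deduced from the PBW theorem $\operatorname{gr}Y\cong U(\mathfrak g[z])$, quoted from [GRW].
4. A second filtered argument gives (a), and hence the centrality of $\mathcal Z(u)$. Part (c) also quotes the triviality of the centre of $U(\mathfrak g[z])$.

### What is new

The contribution of this note is the proof. We establish (a) first, in three short steps.

- A trace argument determines the infinitesimal symmetries of $R(u)$ (Lemma 1).
- The substitution $u=v+1$ in (1) shows that the symbol of $T(v)$ is a symmetry of $R(u)$. This gives a small generating set of $X$ (Lemma 2).
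- Derivations coming from the coproduct show that these generators stay independent in $Z\otimes Y$ (Lemma 3).

Part (b) then becomes a computation in a polynomial ring. The auxiliary presentations, the calculations beyond leading order, and the two results quoted in items 3 and 4 are not needed. Our only inputs about $Y$ are (Y1) and (Y2), which [W] also takes as given.

Several ideas are borrowed. The map $\Psi$, formula (5) below, and the use of the first two coefficients of $R(u)$ together with a complement to $\mathfrak g$ in $\operatorname{End}V$ come from [W]. The filtration $\deg T^{(r)}=r$ that we use is classical [MNO]. Its relation to congruence subgroups is developed in [KWWY] and, building on Wendlandt's theorem, in [IR]. Proving algebraic independence by invariant derivations is the classical argument behind the theorems of Hopf–Leray and Cartier.

## 2. Proof of (a)

Since $\mathfrak g$ is simple, $\rho$ is injective on it. We identify $\mathfrak g$ with $\rho(\mathfrak g)$, and write $\Omega,\Theta$ also for their images in $(\operatorname{End}V)^{\otimes 2}$. We have $\mathfrak g\cap E=0$ because $\mathfrak g$ has no centre. Put
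$$\mathfrak s=\mathfrak g\oplus E\subset\operatorname{End}V.$$

### 2.1. The map $\Psi$ exists and is onto

By (Y1) and (Y2), the series $L(u)$ satisfies the RTT relation, is multiplicative, and obeys
$$S^2(L(u))=L(u+\kappa).\tag{2}$$

Put $H=Z\otimes Y$ and $M(u)=C(u)L(u)$. The entries of $C$ are central in $H$, and $E$ commutes with $\rho(Y)$. So $C_1(u)$ and $C_2(v)$ commute with each other, and every copy of $C$ commutes with every copy of $R$ or $L$. It follows that $M(u)$ also satisfies the RTT relation and is multiplicative. Hence $\Psi:T(u)\mapsto M(u)$ is an algebra homomorphism, and (a) will follow once it is bijective.

By (Y2),
$$M^{(1)}=\sum_je_j\otimes c_j^{(1)}-\sum_a\rho(x_a)\otimes x_a.\tag{3}$$
Since $\mathfrak g\cap E=0$, the image of $\Psi$ contains all $c_j^{(1)}$ and $x_a$. Up to a matrix with entries in the algebra that these generate, $M^{(2)}$ equals
$$\sum_je_j\otimes c_j^{(2)}-\sum_a\rho(x_a)\otimes J(x_a).$$
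So the image contains all $J(x_a)$, hence $Y$, and hence the coefficients of $C(u)=M(u)L(u)^{-1}$. Thus $\Psi$ is onto.

### 2.2. Symmetries of $R$

**Lemma 1.** *If $A\in\operatorname{End}V$ and $A_1+A_2$ commutes with $R^{(1)}$ and $R^{(2)}$, then $A\in\mathfrak s$.*

*Proof.* By (Y2), the hypothesis says that $A_1+A_2$ commutes with $\Omega$ and $\Theta$. Elements of $\mathfrak g$ have this property, since $\Omega$ is invariant and $J$ is equivariant.

The trace form is non-degenerate on $\mathfrak g$ by Cartan's criterion, so $\operatorname{End}V=\mathfrak g\oplus\mathfrak g^\perp$. Subtracting an element of $\mathfrak g$, we may assume $A\in\mathfrak g^\perp$. We show that $A\in E$.

For $x,y\in\mathfrak g$ we have $\operatorname{tr}([A,x]y)=\operatorname{tr}(A[x,y])=0$, so $[A,x]\in\mathfrak g^\perp$. In the identity
$$0=[A_1+A_2,\Omega]=\sum_a[A,x_a]\otimes x_a+\sum_ax_a\otimes[A,x_a],$$
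the first sum lies in $\mathfrak g^\perp\otimes\mathfrak g$ and the second in $\mathfrak g\otimes\mathfrak g^\perp$. Both therefore vanish, and $A$ commutes with $\mathfrak g$.

Put $J_a=\rho(J(x_a))$. For $y\in\mathfrak g$ we now have $\operatorname{tr}([A,J_a]y)=\operatorname{tr}(J_a[y,A])=0$, so $[A,J_a]\in\mathfrak g^\perp$. The same argument applied to
$$0=[A_1+A_2,\Theta]=\sum_a[A,J_a]\otimes x_a-\sum_ax_a\otimes[A,J_a]$$
gives $[A,J_a]=0$. So $A$ commutes with the generators of $\rho(Y)$. ∎

### 2.3. Generators of $\operatorname{gr}X$

Filter $X$ by giving the entries of $T^{(r)}$ degree $r$, so that $\mathbb C=X_0\subset X_1\subset\cdots$. Let $\bar T^{(r)}$ be the image of $T^{(r)}$ in $\operatorname{End}V\otimes X_r/X_{r-1}$. Let $P_r\subset\operatorname{gr}X$ be the subalgebra generated by the entries of $\bar T^{(1)},\dots,\bar T^{(r)}$. Then $P_0=\mathbb C$ and $\bigcup_rP_r=\operatorname{gr}X$.

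Choose a basis $\{b_i\}$ of $\mathfrak s$ and linear forms $\lambda_i$ on $\operatorname{End}V$ with $\lambda_i(b_j)=\delta_{ij}$. Put
$$t_i^{(r)}=(\lambda_i\otimes\mathrm{id})\bar T^{(r)}\in\operatorname{gr}X,$$
and call $r$ the *level* of $t_i^{(r)}$.

**Lemma 2.** *The algebra $\operatorname{gr}X$ is commutative, and $P_r$ is generated by the $t_i^{(q)}$ with $q\le r$.*

*Proof.* The terms of (1) with $k\geq1$ vanish modulo $X_{n-1}$. The remaining terms give $[\bar T_1^{(p)},\bar T_2^{(q)}]=0$ whenever $p+q=n$. This proves commutativity.

Next fix $l,r\ge1$. In (1) with $n=l+r$, set $u=v+1$, expand at $v=\infty$, and take the coefficient of $v^{-r}$. Terms with $p+q>r$ do not contribute. Terms with $p+q<r$ vanish modulo $X_{r-1}$. Terms with $p+q=r$ have $k=l$ and occur with coefficient $1$. Therefore
$$\Big[R^{(l)},\ \sum_{p+q=r}\bar T_1^{(p)}\bar T_2^{(q)}\Big]=0.$$

Apply to this identity any linear form $\xi$ on $\operatorname{gr}X$ that vanishes on $P_{r-1}$. Only the terms $(p,q)=(r,0)$ and $(0,r)$ survive. So $A=\xi(\bar T^{(r)})$ satisfies $[R^{(l)},A_1+A_2]=0$ for all $l$. By Lemma 1, $A=\sum_i\lambda_i(A)b_i$. In other words, $\xi$ kills the entries of
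$$\bar T^{(r)}-\sum_ib_i\otimes t_i^{(r)}.$$
Since $\xi$ was arbitrary, these entries lie in $P_{r-1}$. The lemma follows by induction on $r$. ∎

### 2.4. The map $\Psi$ is injective

Filter $H$ by $H_n=\Psi(X_n)$ and put $B=\operatorname{gr}H$. Let $\bar M^{(r)}$ be the image of $\bar T^{(r)}$ under the surjection $\operatorname{gr}\Psi:\operatorname{gr}X\to B$.

Since $M(u)$ is multiplicative, $\Delta(H_n)\subset\sum_pH_p\otimes H_{n-p}$. So $B$ is a graded bialgebra, its counit $\varepsilon$ is the projection onto $B_0=\mathbb C$, and $\bar M(u)=1+\sum_{r\geq 1}\bar M^{(r)}u^{-r}$ is multiplicative.

**Lemma 3.** *For every $A\in\mathfrak s$ and $r\ge1$ there is a derivation $D_{A,r}$ of $B$ with*
$$D_{A,r}\bar M(u)=u^{-r}A\,\bar M(u).$$

*Proof.* For fixed $r$, the matrices $A$ for which such a derivation exists form a vector space. So it suffices to treat three cases.

*Case $A\in E$.* As $Z$ is a polynomial ring and $E$ is an algebra, $C(u)\mapsto u^{-r}AC(u)$ defines a derivation of $Z$. Extend it to a derivation of $H$ that kills $Y$. It sends $M(u)$ to $u^{-r}AM(u)$. So it maps $H_n$ into $H_{n-r}$ and induces the required derivation of $B$.

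*Case $A\in\mathfrak g$, $r=1$.* The elements $1,x_a$ of $Y$ are linearly independent, because their images under $\rho$ are. By (3), the classes of the $c_j^{(1)}$ and $x_a$ thus form a basis of $B_1$, and some linear form $\xi$ on $B_1$ satisfies $\xi(\bar M^{(1)})=A$. Extend $\xi$ by zero on the other homogeneous components. Then
$$\xi(fg)=\xi(f)\varepsilon(g)+\varepsilon(f)\xi(g)\qquad(f,g\in B),$$
so $(\xi\otimes\mathrm{id})\Delta$ is a derivation of $B$. It sends $\bar M(u)$ to $\xi(\bar M(u))\,\bar M(u)=u^{-1}A\bar M(u)$.

*Case $A\in\mathfrak g$, $r>1$.* Use induction on $r$. For $x,y\in\mathfrak g$, the derivation $[D_{x,1},D_{y,r-1}]$ sends $\bar M(u)$ to $u^{-r}[y,x]\bar M(u)$. These commutators $[y,x]$ span $\mathfrak g$. ∎

Let $m_i^{(r)}\in B$ be the image of $t_i^{(r)}$. By Lemma 3, $D_{A,r}\bar M^{(q)}$ equals $0$ for $q<r$ and $A$ for $q=r$. Hence, for any polynomial $f$ in variables of level at most $r$,
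$$D_{b_i,r}\,f(m)=\frac{\partial f}{\partial m_i^{(r)}}(m).\tag{4}$$

It follows that the $m_i^{(r)}$ are algebraically independent. Otherwise, take a non-zero polynomial $f$ of least degree with $f(m)=0$. It is not constant. Differentiate it with respect to a variable of highest level that occurs in it. By (4) this gives a non-zero relation of smaller degree, a contradiction.

By Lemma 2, every element of $\operatorname{gr}X$ is a polynomial in the $t_i^{(r)}$. So $\operatorname{gr}\Psi$ is injective, and therefore so is $\Psi$. This proves (a). ∎

## 3. Proof of (b) and (d)

Identify $X$ with $Z\otimes Y$ through $\Psi$. Then $\Phi=\varepsilon\otimes\mathrm{id}$. This is a surjection of Hopf algebras, and its kernel is generated by the central elements $c_j^{(r)}$.

The algebra homomorphism $S^2$ is the identity on the commutative Hopf algebra $Z$. By (2) we get $S^2(T(u))=C(u)L(u+\kappa)$, and so
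$$\mathcal Z(u)=C(u)\,C(u+\kappa)^{-1}.\tag{5}$$
In particular, $\mathcal Z^{(r)}=\sum_je_j\otimes z_j^{(r)}$ with $z_j^{(r)}\in Z$. Now
$$\mathcal Z(u)-1=\big(C(u)-C(u+\kappa)\big)\,C(u+\kappa)^{-1},$$
and $u^{-r}-(u+\kappa)^{-r}=r\kappa\,u^{-r-1}+O(u^{-r-2})$. Hence $z_j^{(1)}=0$, and for $r\ge1$
$$z_j^{(r+1)}=r\kappa\,c_j^{(r)}+\big(\text{a polynomial without constant term in the }c_i^{(q)},\ q<r\big).$$

Since $\kappa\neq0$, this is an invertible triangular change of variables. So the $z_j^{(r)}$ with $r\ge2$ are algebraically independent generators of $Z$, and they generate the same ideal as the $c_j^{(r)}$. This proves (b).

If $V$ is irreducible, then $E=\mathbb C$ by Schur's lemma. So $C(u)$ is a scalar grouplike series, and by (5) the same is true of $\mathcal Z(u)$. This proves (d). ∎

## 4. Proof of (c)

By (a) and §3, it remains to show that the centre of $Y$ is $\mathbb C$. This is well known, but it also follows quickly from Lemma 3.

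Identify $B$ with $\operatorname{gr}X=\mathbb C[t_i^{(r)}]$. Suppose $w\in Y$ is central and not a scalar. Let $f\in B$ be its symbol, and let $r\ge1$ be the highest level of a variable occurring in $f$. We show that $D_{A,r}f=0$ for all $A\in\mathfrak s$, which contradicts (4).

For $A\in E$ this holds because $D_{A,r}$ is induced by a derivation that kills $Y$. Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, it remains to treat $A=[x,y]$ with $x,y\in\mathfrak g$.

Choose a linear form $\mu$ on $\operatorname{End}V$ with $(\mu\otimes\mathrm{id})\Omega=x$, and put $h=(\mu\otimes\mathrm{id})T^{(2)}\in X_2$. As $B$ is commutative, $[h,X_n]\subset X_{n+1}$. So $[h,\cdot\,]$ induces a derivation $\delta$ of $B$ of degree one. We have $\delta f=0$ because $w$ is central in $X$.

Expand the RTT relation in the region $|u|\gg|v|$. For $q\geq1$, the coefficient of $u^{-2}v^{-q}$ gives
$$[T_1^{(2)},T_2^{(q)}]=[\Omega,T_2^{(q+1)}]+\Omega\,T_1^{(1)}T_2^{(q)}-T_2^{(q)}T_1^{(1)}\Omega-[R^{(2)},T_2^{(q)}].$$
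Applying $\mu$ to the first factor, we obtain
$$\delta\bar T^{(q)}\equiv[x,\bar T^{(q+1)}]\pmod{\operatorname{End}V\otimes P_q}.$$

The derivation $D_{y,r+1}$ kills $P_r$ and sends $\bar T^{(r+1)}$ to $y$. So the derivation $[D_{y,r+1},\delta]$ sends $\bar T^{(q)}$ to $0$ for $q<r$, and sends $\bar T^{(r)}$ to $[x,y]$. It therefore agrees with $D_{[x,y],r}$ on $P_r$. Both $D_{y,r+1}$ and $\delta$ kill $f$, so $D_{[x,y],r}f=0$. This completes the proof of the Theorem. ∎

## 5. Two by-products

**A basis of $X$.** Section 2 shows that $\operatorname{gr}X$ is the polynomial ring on the $t_i^{(r)}$. So the ordered monomials in the elements $(\lambda_i\otimes\mathrm{id})T^{(r)}$, for any fixed order, form a basis of $X$. We do not claim a logically independent proof of the PBW theorem for $Y$, since that theorem enters the construction of $\mathcal R(u)$ in [GTW].

**The Yangian as a fixed-point algebra** ([W, Theorem 7.11]). For $g(u)$ in the group $1+u^{-1}E[[u^{-1}]]$, the automorphism $T(u)\mapsto g(u)T(u)$ of $X=Z\otimes Y$ acts by left translation on $Z$ and trivially on $Y$. A translation-invariant function on a group is constant. So the subalgebra fixed by all these automorphisms is exactly $Y$.
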